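# A Denjoy–Carleman theorem for distance profiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A goodness-of-fit test based on distance profiles can be consistent only if the masses of balls determine the distribution, and this fails on some compact metric spaces. We find exactly how large a space can be before the failure becomes possible. Suppose that $M_k$ sets of diameter $2^{-k}$ cover the space, for each $k$. Distance profiles determine every distribution on every such space if and only if
$$\sum_k 1\big/\inf_{j\ge k}M_j^{1/j}=\infty,$$
which is the Denjoy–Carleman condition for quasi-analyticity. Thus $M_k=k!$ guarantees identifiability and $M_k=(k!)^{1+\varepsilon}$ does not. The same condition is sharp when it is imposed only on the profiles of the null distribution. We also quantify identifiability. On spaces of dimension $D$, the Wasserstein distance is bounded by a power of the largest discrepancy between profiles, and the best exponent is $2^{-D}$ up to polynomial factors in $D$. This gives finite-sample power guarantees for the Kolmogorov–Smirnov test on every finite-dimensional metric space, and shows that its worst-case separation exponent is exponentially small in the dimension.

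## 1 Introduction

For a random object $X$ with law $\mu$ on a separable metric space $(\Omega,d)$, the distance profile at $\omega$ is the distribution function of $d(\omega,X)$ (Dubey et al., 2024). Profiles record the masses of closed balls, so they require nothing beyond the metric. Ball masses underlie tests of homogeneity (Pan et al., 2018; Wang et al., 2024), independence (Chen and Dubey, 2025), and Goodness-Of-Fit (GOF). For GOF, Szabados (1987) studied a Kolmogorov–Smirnov (KS) statistic. Serrano et al. (2026) developed KS and Cramér–von Mises (CM) tests for simple and composite null hypotheses.

All these methods presuppose that the profiles determine the law. Davies (1971) constructed a compact metric space with two different probability measures that agree on all balls, so some hypothesis is needed. The known sufficient conditions are of two kinds. The first kind uses structure: a measure whose ball masses do not depend on the center (Christensen, 1970), a norm on a linear space (Preiss and Tišer, 1991), or strong negative type (Lyons, 2013; Dubey et al., 2024). The second kind uses finite dimensionality, through directionally limited metrics or doubling measures (Federer, 1969; Buet and Leonardi, 2016; Chen and Dubey, 2025). Serrano et al. (2026) assume either strong negative type or doubling.

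Tan et al. (2026) point out that such conditions are hard to verify, and avoid them by leaving the profile framework. Van Delft (2026a,b) relates identifiability to the density of the span of ball indicators and to a shattering property of balls.

Two questions remain. How large can a space be if its size alone is to guarantee identifiability? And when identifiability holds, how far apart can two laws with nearly equal profiles be? The first governs the consistency of profile tests and the second governs their power. To our knowledge, neither has been answered. Our contributions are as follows.

1. We prove that the Denjoy–Carleman condition on the covering numbers implies identifiability. The same condition on the profiles of one law identifies that law among all others. It allows spaces and laws of infinite dimension.
2. We prove that the condition is necessary. For every sequence that violates it, we construct a compact space within the prescribed covering bounds on which identifiability fails.
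3. We deduce consistency of the KS and CM statistics without negative type, doubling, or continuity of the profiles. This includes the KS statistic with centers restricted to the sample, whose consistency was raised by Serrano et al. (2026).
4. We determine, up to a factor of order $D$, the best exponent $\gamma$ in the inequality $W_1\le C\Delta^\gamma$ on $D$-dimensional spaces. Here $\Delta$ is the largest discrepancy between profiles.

The sufficiency proof refines Vitali's covering argument. Choosing balls with thin boundaries is a standard device (see Tolsa, 2014). The new step is a random choice of thresholds that avoids any loss from irregular profiles.

The necessity proof builds on Davies's idea of a product of weighted graphs whose closed neighborhoods are balanced, and it uses a small graph of his type. On their own, those graphs spend about $m^2$ points per halving of the scale to achieve a total variation of $1+O(1/m)$. This only reaches $M_k=(k!)^{2+\varepsilon}$. We achieve the same with $m+18$ points, by means of a nearly tree-like metric.

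Section 2 fixes the notation. Section 3 characterizes identifiability, Section 4 studies the power of the tests, and Section 5 is a discussion. All proofs are given in the Supplementary Material that follows.

## 2 Basic concepts and notation

Throughout, $(\Omega,d)$ is a separable metric space, measures are Borel, and $B(\omega,t)$ is the closed ball. The distance profile of a probability measure $\mu$ is
$$F^\mu_\omega(t):=\mu(B(\omega,t)),\qquad \omega\in\Omega,\ t\ge0.$$
We say that $\mu$ is *identified* if the only probability measure $\nu$ with $F^\nu_\omega=F^\mu_\omega$ for all $\omega$ is $\nu=\mu$.

Let $N(\varepsilon)$ be the least number of sets of diameter at most $\varepsilon$ that cover $\Omega$. For a sequence $M=(M_k)_{k\ge1}$ in $[1,\infty)$, we use the following terms.

- The space $\Omega$ is *$M$-bounded* if $N(2^{-k})\le M_k$ for all $k\ge1$.
- The law $\mu$ is *$M$-bounded* if $\inf_k M_kF^\mu_\omega(2^{-k})>0$ for $\mu$-almost every $\omega$.

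The condition of interest is
$$\sum_{k\ge1}\frac1{\beta_k}=\infty,\qquad \beta_k:=\inf_{j\ge k}M_j^{1/j}.\tag{DC}$$
By the Denjoy–Carleman theorem (Hörmander, 1990, Theorem 1.3.8), it also decides whether smooth functions with derivatives bounded by $C^{k+1}M_k$ are determined by their Taylor series. We do not use that theorem.

Let $X_1,\ldots,X_n$ be iid with law $\mu$, empirical measure $P_n$, and empirical profiles $F_{n,\omega}$. For $H_0:\mu=\mu_0$, the statistics of Serrano et al. (2026) are
$$T_n^{\rm KS}:=\sqrt n\sup_{\omega,t}|F_{n,\omega}(t)-F^{\mu_0}_\omega(t)|,\qquad T_n^{\rm CM}:=\frac1n\sum_{i,j=1}^n\big(F_{n,X_i}-F^{\mu_0}_{X_i}\big)^2\big(d(X_i,X_j)\big).$$
We also use the sample-centered statistic $D_n(\mu_0):=\Delta(P_n,\mu_0)$, where
$$\Delta(\mu,\nu):=\sup_{\omega\in\operatorname{supp}(\mu),\,t\ge0}|F^\mu_\omega(t)-F^\nu_\omega(t)|.$$
Finally, $W_1$ is the Wasserstein distance of order one, and $\|\sigma\|$ is the total variation of a signed measure $\sigma$.

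## 3 Identifiability

The following is the main result. No regularity is required of the sequence $M$.

**Theorem 3.1 (Denjoy–Carleman theorem for distance profiles).** *The following statements are equivalent:*

*(i) $M$ satisfies (DC).*

*(ii) On every separable metric space, every $M$-bounded law is identified.*

*(iii) On every $M$-bounded compact metric space, every law is identified.*

Each direction holds in a stronger form.

### 3.1 Sufficiency

**Theorem 3.2 (Covering by disjoint balls).** *Assume (DC), and that $\mu$ or $\Omega$ is $M$-bounded. Let $\mu(S)=1$ and $\varepsilon>0$. Then every open set $G$ contains countably many disjoint closed balls, with centers in $S$ and radii at most $\varepsilon$, that cover $\mu$-almost all of $G$.*

*Consequently, if a probability measure $\nu$ satisfies $F^\nu_\omega(t)\ge F^\mu_\omega(t)$ for all $\omega\in S$ and $t\le\varepsilon$, then $\nu=\mu$.*

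Small radii and $\mu$-typical centers therefore suffice, and nothing is assumed about $\nu$.

**Example 3.1 (Finite dimension).** If $M_k\le C^k$ for infinitely many $k$, then (DC) holds. This covers every totally bounded space of finite lower box dimension. It also covers every law with the doubling condition of Chen and Dubey (2025), which now needs to hold for only one of the two laws being compared.

**Example 3.2 (Infinite dimension).** The set $\{x\in\ell^\infty:|x_j|\le2^{-2^j}\text{ for all } j\ge1\}$ contains cubes of every dimension and has $N(2^{-k})\le(k+1)^k$. Hence all laws on each of its subsets are identified using centers in that subset. The same holds for every metric on it that is dominated by the sup distance.

### 3.2 Necessity

**Theorem 3.3 (Failure beyond the threshold).** *Assume that (DC) fails. There is an $M$-bounded compact metric space that carries:*

*(i) two mutually singular laws with identical profiles;*

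*(ii) two different laws with identical profiles such that $F_\omega(2^{-k})\ge1/(2M_k)$ for every $\omega$ and $k$.*

**Remark 3.1.** For $M_k=k!\,\log^{ak}(k+2)$ with $a\ge0$, identifiability is guaranteed exactly when $a\le1$. The base in the scales $2^{-k}$ is not a matter of normalization. It comes from the triangle inequality.

**Remark 3.2.** Serrano et al. (2026) also assume that $\varepsilon\log N(\varepsilon)\to0$ and that the profiles are uniformly Lipschitz in $t$. These assumptions do not imply identifiability. Take the space of Theorem 3.3 for $M_k=(k!)^2$, form its product with $[0,1]$ under the sum of the metrics, and multiply both laws by Lebesgue measure. The profiles remain equal and become $2$-Lipschitz, while $\log N(\varepsilon)=O(\log(1/\varepsilon)\log\log(1/\varepsilon))$.

## 4 Power of the tests

### 4.1 Fixed alternatives

**Corollary 4.1 (Consistency).** *Assume (DC), and let the data have law $\mu\ne\mu_0$.*

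*(i) If $\mu_0$ is $M$-bounded, then $T_n^{\rm KS}\to\infty$ almost surely.*

*(ii) If $\mu$ or $\Omega$ is $M$-bounded, then almost surely $T_n^{\rm CM}/n$ converges to a positive constant and $\liminf_nD_n(\mu_0)>0$.*

For a composite null, suppose that the fitted profiles converge uniformly, in probability, to those of some $\mu_{\theta_1}\ne\mu$. The statistics, normalized by $\sqrt n$ and $n$, then differ by $o_{\mathsf P}(1)$ from those for $\mu_0=\mu_{\theta_1}$. The corollary therefore applies with convergence in probability.

If (DC) fails, let $\mu_0\neq\mu$ be given by Theorem 3.3. Any test that uses the null only through its profiles is the same function of the data for the nulls $\mu_0$ and $\mu$. Its power against $\mu$ thus equals its size under $\mu$, for every $n$.

### 4.2 Uniformly separated alternatives

For $D\ge6$, let $\mathcal M_D$ be the class of compact metric spaces with $N(2^{-k})\le2^{Dk}$ for all $k\ge0$. Below, $c$ and $C$ are positive absolute constants, and
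$$\gamma_D:=c\,2^{-D}D^{-2},\qquad \Gamma_D:=C\,2^{-D}D^{-1}.$$

**Theorem 4.1 (Stability of identification).**

*(i) For every $\Omega\in\mathcal M_D$ and all laws $\mu,\nu$ on $\Omega$,*
$$W_1(\mu,\nu)\le14\,\Delta(\mu,\nu)^{\gamma_D}.$$

*(ii) There is $\Omega\in\mathcal M_D$ on which, for each $\varepsilon\in(0,1)$, two laws satisfy*
$$\sup_{\omega\in\Omega,\,t\ge0}|F^\mu_\omega(t)-F^\nu_\omega(t)|\le\varepsilon\quad\text{and}\quad W_1(\mu,\nu)\ge c\,\varepsilon^{\Gamma_D}.$$

For $n\ge2$ and $\alpha\in(0,1)$, put
$$t_n:=\sqrt{\frac{\log(2n/\alpha)}{2(n-1)}}+\frac2n,$$
and consider the test that rejects $H_0$ when $D_n(\mu_0)>t_n$.

**Corollary 4.2 (Separation rate of the KS test).** *The test has level $\alpha$ on every separable metric space. Moreover:*

*(i) On every $\Omega\in\mathcal M_D$, its power is at least $1-\alpha$ whenever $W_1(\mu,\mu_0)>28\,t_n^{\gamma_D}$.*

*(ii) On some $\Omega\in\mathcal M_D$, for every $n$ there are $\mu_0$ and $\mu$ with $W_1(\mu,\mu_0)\ge c\,n^{-\Gamma_D}$ for which its power is at most $\alpha$.*

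In the worst case, this test needs $\varepsilon^{-2^DD^{O(1)}}$ observations to detect a separation $\varepsilon$. Tests built on nested partitions need only about $\varepsilon^{-D/2}$ (Deng et al., 2017).

## 5 Discussion

Condition (DC) is the exact limit of what bounds on covering numbers, or lower bounds on small-ball probabilities, can say about identifiability. Below the threshold, no geometric assumption has to be checked. Above it, assumptions of another kind, such as negative type or linear structure, cannot be avoided.

The results are worst-case statements. A particular space above the threshold may still identify all laws, as Hilbert spaces do, and a particular space in $\mathcal M_D$ may admit a far better exponent. We have not closed the gap of order $D$ between $\gamma_D$ and $\Gamma_D$. It would also be of interest to find the threshold for joint profiles at a fixed number of centers.

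---

# Supplementary Material

Sections A and B state the auxiliary lemmas and prove the results of Sections 3 and 4. The lemmas are proved in Section C.

## A Proofs of Section 3

### A.1 Proof of Theorem 3.2

Fix $\mu$ and write $F_x=F_x^\mu$. The map $(x,r)\mapsto F_x(r)$ is upper semicontinuous, hence Borel. For $x\in\operatorname{supp}(\mu)$, define
$$\phi_x(t):=-\log F_x(2^{-t}),\qquad \psi_k(x):=\int_{k-1}^k\phi_x(t)\,dt.$$
Since $\phi_x$ is nonnegative and nondecreasing,
$$0\le\phi_x(k-1)\le\psi_k(x)\le\phi_x(k).\tag{1}$$
The following cost compares the mass that a ball obstructs with the mass that it covers:
$$c(x,r):=\frac{F_x(2r)+\sum_{j\ge1}2^{j/2}\{F_x(r+2^{-j}r)-F_x(r)\}}{F_x(r)}\in[1,\infty].$$
Radii $r_k$ are always taken in $[2^{-k},2^{1-k}]$, so they are nonincreasing. A *random* $r_k$ means $r_k=2^{-t}$ with $t$ uniform on $[k-1,k]$.

Lemma A.1 shows that, on average, the annuli in the cost contribute only a constant.

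**Lemma A.1.** *For $x\in\operatorname{supp}(\mu)$ and random $r_k$,*
$$\mathsf E\log c(x,r_k)\le\psi_k(x)-\psi_{k-1}(x)+4.$$

Given radii $r_k$ and Borel sets $E_k\subset\operatorname{supp}(\mu)$, the *greedy selection* is defined as follows. For $k=1,2,\ldots$, choose a maximal set $Z_k\subset E_k$ subject to
$$d(z,z')>r_k+r_l$$
for all distinct pairs $(z,k)$ and $(z',l)$ with $z\in Z_k$, $z'\in Z_l$, and $l\le k$. The balls $B(z,r_k)$, $z\in Z_k$, $k\ge1$, are disjoint. By separability, there are countably many of them. Let $U_k$ be the complement of the balls selected before step $k$.

**Lemma A.2.** *Let $g_k\ge0$ be Borel functions on $\operatorname{supp}(\mu)$. Suppose that, for each $z\in Z_l$, a number $H(z,l)$ satisfies $g_k\le2^{(k-l)/4}H(z,l)$ on $B(z,2r_l)$ for all $k\ge l$. Then*
$$\sum_k\int_{E_k\cap U_k}g_k\,d\mu\le9\sum_l\sum_{z\in Z_l}H(z,l)\,c(z,r_l)\,\mu(B(z,r_l)).$$

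Lemma A.3 is where (DC) enters.

**Lemma A.3.** *Assume (DC) and that $\mu$ is $M$-bounded. There are radii $r_k$ and numbers $\theta_k\ge0$ such that:*

*(a) $\theta_k\le2^{(k-l)/4}\theta_l$ whenever $k\ge l$ and $\theta_l>0$;*

*(b) $\sum_{k:\theta_k>0}\theta_k1_{\{c(x,r_k)\le1/\theta_k\}}=\infty$ for $\mu$-almost every $x$.*

*Proof of Theorem 3.2.* For every $u>0$,
$$\mu\{x:F_x(2^{-k})<u\}\le N(2^{-k})\,u.\tag{2}$$
Indeed, a closed set of diameter at most $2^{-k}$ that contains such an $x$ has mass below $u$. If $\Omega$ is $M$-bounded, then (2) with $u=2^{-k}/M_k$ and the Borel–Cantelli lemma show that $\mu$ is $(2^kM_k)$-bounded. That sequence also satisfies (DC). We may therefore assume that $\mu$ is $M$-bounded.

Take $r_k$ and $\theta_k$ from Lemma A.3. Set $E_k=\emptyset$ if $\theta_k=0$ or $r_k>\varepsilon$. Otherwise, set
$$E_k:=\{x\in S\cap\operatorname{supp}(\mu):\ \operatorname{dist}(x,\Omega\setminus G)>r_k,\ c(x,r_k)\le1/\theta_k\}.$$
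Run the greedy selection. The selected balls lie in $G$. Let $U=\bigcap_kU_k$. Lemma A.2, with $g_k=\theta_k$ and $H(z,l)=\theta_l$, gives
$$\int_U\sum_k\theta_k1_{E_k}\,d\mu\le9\sum_l\sum_{z\in Z_l}\mu(B(z,r_l))\le9.$$
By Lemma A.3(b), the integrand is infinite $\mu$-almost everywhere on $G$. Hence $\mu(U\cap G)=0$, which is the first assertion.

For the second, summing over the selected balls gives $\nu(G)\ge\mu(G)$ for every open $G$. Outer regularity yields $\nu\ge\mu$. Both are probability measures, so they are equal. ∎

### A.2 Proof of Theorem 3.3

Fix $k_0\ge1$ and powers of two $m_k\ge32$, $k>k_0$, with $m_{k+1}\in\{m_k,2m_k\}$. Put $\kappa_k:=m_k/m_{k+1}\in\{1,1/2\}$ and $R_k:=2^{-k}$.

**Vertices.** The finite set $V_k$ has $m_k$ *ordinary* vertices of weight $w=1$, together with *special* vertices of types 1, 2, and 3. The special vertices form a graph with the following components.

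- There are $1/\kappa_k$ paths on three vertices. Each midpoint has type 1 and weight $-\kappa_k$. Each endpoint has type 2 and weight $\kappa_k$.
- There are two copies of the six-vertex graph made of two adjacent inner vertices, each with two pendant vertices. In the first copy, all vertices have type 2, the inner weights are $1$, and the pendant weights are $-1$. In the second, all vertices have type 3, the inner weights are $-1/2$, and the pendant weights are $1/2$.

Direct summation gives:

(V1) There are at most 18 special vertices. Their absolute weights are at most 1 and add up to 12.

(V2) The total weights of types 1, 2, and 3 are $-1$, $0$, and $1$, respectively.

(V3) A special vertex and its neighbors have total weight $\kappa_k$ if the vertex has type 1, and total weight $0$ otherwise. No edge joins type 3 to another type.

**Metric.** For $k\ge k_0$, let $Y_k:=\prod_{j>k}V_j$, so that $Y_{k-1}=V_k\times Y_k$. For $x\in Y_k$, let $j(x)$ be the index of its first special coordinate, with $j(x)=\infty$ and $R_\infty=0$ if there is none. Define
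$$\delta_k(x):=R_k-R_{j(x)},\qquad \rho_k(x):=\begin{cases}R_k&\text{if the first coordinate of }x\text{ has type 3},\\ \delta_k(x)&\text{otherwise.}\end{cases}$$
Thus $R_k/2\le\delta_k\le\rho_k\le R_k$.

For $(v,y)\in V_k\times Y_k$, these definitions give the following recursion.

- If $v$ is ordinary, then $\delta_{k-1}=\rho_{k-1}=\delta_k(y)+R_k$.
- If $v$ is special, then $\delta_{k-1}=R_k$. Also $\rho_{k-1}=R_k$ for types 1 and 2, and $\rho_{k-1}=2R_k$ for type 3.

For a special vertex $v\in V_k$, let $h_v$ be $\rho_k$, $\delta_k$, or $\delta_k+R_k$ according as $v$ has type 1, 2, or 3. Define the symmetric function
$$d_{k-1}\big((v,y),(v',y')\big):=\begin{cases}d_k(y,y')&v=v'\text{ ordinary},\\ \delta_k(y)+\delta_k(y')&v\ne v'\text{ both ordinary},\\ \min\{d_k(y,y'),R_k/2\}&v=v'\text{ special},\\ R_k/2&v\ne v'\text{ special and adjacent},\\ R_k&v\ne v'\text{ special and not adjacent},\\ h_v(y')&v\text{ special},\ v'\text{ ordinary},\end{cases}$$
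with $d_k(x,x):=0$. For distinct points, the recursion stops at the first coordinate where they differ.

**Lemma A.4.** *The function $d_k$ is a metric on $Y_k$ that induces the product topology and is bounded by $R_k$. The functions $\delta_k$ and $\rho_k$ are 1-Lipschitz. Points that agree up to coordinate $j$ are at distance at most $R_j$.*

**Signed measures.** Fix a depth $K\in\{k_0+1,\ldots,\infty\}$. If $K=\infty$, assume that $\sum_k1/m_k<\infty$. Give $V_j$ the signed measure $w/m_j$ for $j\le K$, and the uniform law on its ordinary vertices for $j>K$. Each factor has total mass one, and the first kind has total variation $1+12/m_j$. Let $\sigma_k$ be the product of these factors on $Y_k$. Then
$$\sigma_k(Y_k)=1,\qquad \|\sigma_k\|=\prod_{k<j\le K}(1+12/m_j)<\infty.$$
The product is well defined for $K=\infty$. Under the product of the normalized absolute weights, almost every point has finitely many special coordinates. Hence the product of the signs converges, and dominated convergence gives the required values on cylinders.

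Write $[t]$ for the point mass at $t\in\mathbb R$. For $x\in Y_k$, let
$$e_k(x):=\big(\text{image of }\sigma_k\text{ under }d_k(x,\cdot)\big)-[\rho_k(x)].$$
Lemma A.5 shows that this error contracts from each level to the next.

**Lemma A.5.** *If $k_0<k<K$, then $\|e_{k-1}(v,y)\|\le\|e_k(y)\|/m_k$ for all $(v,y)\in Y_{k-1}$.*

**The space.** Let $\Omega:=\{+,-\}\times Y_{k_0}$. Within each half, use the metric $\min\{d_{k_0},R_{k_0}/2\}$. Between the halves, use the constant distance $R_{k_0}/2$. Let $\sigma$ equal $\sigma_{k_0}$ on the first half and $-\sigma_{k_0}$ on the second.

A ball of radius at least $R_{k_0}/2$ is all of $\Omega$, and $\sigma(\Omega)=0$. A smaller ball is a $d_{k_0}$-ball within one half. Since $\rho_{k_0}\ge R_{k_0}/2$, we obtain
$$\sup_{\omega,t}|\sigma(B(\omega,t))|\le\sup_x\|e_{k_0}(x)\|.\tag{3}$$
By Lemma A.4, $\Omega$ is compact. For $k\ge k_0$, the cylinders that fix the half and the coordinates up to $k$ have diameter at most $2^{-k}$. By (V1), their number is at most
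$$2\prod_{k_0<j\le k}(m_j+18).\tag{4}$$

*Proof of Theorem 3.3.* The sequence $\beta_k$ is nondecreasing and $\sum1/\beta_k<\infty$. Choose $k_0\ge1$ such that $\beta_k\ge64$ for $k>k_0$. Let $n_k$ be the largest power of two not exceeding $\beta_k/2$, and put
$$m_k:=\min_{k_0<j\le k}2^{k-j}n_j.$$
Then $m_{k+1}=\min\{2m_k,n_{k+1}\}\in\{m_k,2m_k\}$ and $32\le m_k\le\beta_k-18$. Moreover,
$$\sum_k\frac1{m_k}\le\sum_k\sum_{j\le k}\frac{2^{j-k}}{n_j}\le8\sum_j\frac1{\beta_j}<\infty.$$
For $k>k_0$, the number in (4) is at most $\beta_k^k\le M_k$. For $k\le k_0$, we have $N(2^{-k})=1$. Hence $\Omega$ is $M$-bounded.

Take $K=\infty$. The norms $\|e_k(x)\|\le\|\sigma_{k_0}\|+1$ are uniformly bounded, so iterating Lemma A.5 gives $e_{k_0}\equiv0$. By (3), $\sigma$ vanishes on all balls. It is nonzero because it gives mass one to the first half. Its positive and negative parts have equal mass, and normalizing them proves (i).

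For (ii), average each of these two laws with the uniform product law on $\Omega$. For $k>k_0$, the latter gives mass at least $1/M_k$ to each cylinder counted in (4). For $k\le k_0$, balls of radius $2^{-k}$ are all of $\Omega$. ∎

### A.3 Proof of Theorem 3.1

Theorem 3.2 shows that (i) implies (ii) and (iii). Theorem 3.3 shows that both fail when (i) fails. ∎

## B Proofs of Section 4

We use one concentration bound. Conditionally on $X_i$, the distances $d(X_i,X_j)$, $j\ne i$, are iid with distribution function $F^\mu_{X_i}$. Including $j=i$ changes their empirical distribution function by at most $1/n$. The Dvoretzky–Kiefer–Wolfowitz inequality (Massart, 1990) and a union bound give
$$\mathsf P\{D_n(\mu)>u+1/n\}\le2n\,e^{-2(n-1)u^2},\qquad u>0.\tag{5}$$

### B.1 Proof of Corollary 4.1

*Proof of (i).* By Theorem 3.2, some ball has different masses under $\mu$ and $\mu_0$. Apply the strong law of large numbers to that ball.

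*Proof of (ii).* By (5) and the Borel–Cantelli lemma, $D_n(\mu)\to0$ almost surely. The strong law for bounded $V$-statistics then gives, almost surely,
$$T_n^{\rm CM}/n\to I:=\iint(F^\mu_\omega-F^{\mu_0}_\omega)^2(t)\,dF^\mu_\omega(t)\,d\mu(\omega).$$
Suppose that $I=0$. For $\mu$-almost every $\omega$, the two profiles then agree on a set $A_\omega$ of full $dF^\mu_\omega$-measure. With $\sup\emptyset=0$, for every $t$,
$$F^\mu_\omega(t)=\sup_{s\in A_\omega,\,s\le t}F^\mu_\omega(s)\le F^{\mu_0}_\omega(t).$$
Theorem 3.2 gives $\mu_0=\mu$, a contradiction. Hence $I>0$. Finally, $D_n(\mu_0)^2\ge T_n^{\rm CM}/n$. ∎

### B.2 Proof of Theorem 4.1

*Proof of (i).* Put
$$b:=(D+1)\log2,\qquad q:=\frac1{18(b+4)e^{b+4}},\qquad \lambda_k(x):=\exp\{q(bk-\psi_k(x))\}.$$
Then $q$ is of order $2^{-D}/D$, $q\le1/(D+1)$, and $e^{qb}\le2^{1/4}$. Fix an integer $K\ge1$, and let $k_0:=\lfloor K/(4(D+1))\rfloor$. For $j\le k_0$,
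$$\lambda_j\le e^{qbk_0}\le2^{qK/4}.\tag{6}$$

*Choice of the balls.* We run the greedy selection for $k_0<k\le K$, with
$$E_k:=\{x\in\operatorname{supp}(\mu):c(x,r_k)\le e^{b+4}\},$$
and choose $r_k$ after the earlier steps have been completed. For random $r_k$, Lemma A.1 and $c\ge1$ give
$$(b-\psi_k(x)+\psi_{k-1}(x))_+\le\mathsf E\big(b+4-\log c(x,r_k)\big)_+\le(b+4)\,\mathsf P(x\in E_k).$$
Also,
$$(\lambda_k-\lambda_{k-1})_+\le q\lambda_k(b-\psi_k+\psi_{k-1})_+.$$
By Fubini's theorem, we can fix $r_k$ so that
$$\int_{U_k}(\lambda_k-\lambda_{k-1})_+\,d\mu\le q(b+4)\int_{E_k\cap U_k}\lambda_k\,d\mu.\tag{7}$$
Let $\tau(x)$ be the step at which $x$ is covered, and let $U$ be the set of points that are never covered.

*Comparison of the weights.* Let $z\in Z_l$ and $k\ge l$. Take $x\in B(z,2r_l)$ and $x'\in B(z,r_l)$ in the support of $\mu$. Then $B(x,2^{1-l})\subset B(x',2^{3-l})$. By (1),
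$$\psi_k(x)\ge\phi_x(l-1)\ge\phi_{x'}(l-3)\ge\psi_{l-3}(x').$$
Hence $\lambda_k(x)\le2\cdot2^{(k-l)/4}\lambda_{l-3}(x')$. Apply Lemma A.2 with $g_k=\lambda_k$, and with $H(z,l)$ equal to twice the infimum of $\lambda_{l-3}$ over $B(z,r_l)\cap\operatorname{supp}(\mu)$. This gives
$$\sum_k\int_{E_k\cap U_k}\lambda_k\,d\mu\le18e^{b+4}J,\qquad J:=\int_{\Omega\setminus U}\lambda_{\tau-3}\,d\mu<\infty.\tag{8}$$

*The uncovered mass.* For $x\notin U$, write $\lambda_{\tau(x)-3}(x)$ as a telescoping sum starting at $k_0$, or use (6) directly if $\tau(x)-3\le k_0$. For $x\in U$, telescope $\lambda_K(x)$. In both cases, only steps $k$ with $x\in U_k$ occur. By (6)–(8) and the choice of $q$,
$$J+\int_U\lambda_K\,d\mu\le2^{qK/4}+\sum_{k_0<k\le K}\int_{U_k}(\lambda_k-\lambda_{k-1})_+\,d\mu\le2^{qK/4}+J.$$
Thus $\int_U\lambda_K\,d\mu\le2^{qK/4}$.

By (2), $F_x(2^{-K})\ge2^{-(D+1/2)K}$ outside a set of mass at most $2^{-K/2}$. Where this inequality holds, (1) gives $\lambda_K\ge2^{qK/2}$. Therefore
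$$\mu(U)\le2\cdot2^{-qK/4}.$$

*Transport.* The selected balls have diameter at most $2^{1-k_0}\le4\cdot2^{-qK/4}$. Their centers lie in $\operatorname{supp}(\mu)$ and are more than $2^{-K}$ apart, so there are at most $2^{DK}$ of them.

Inside each selected ball $B$, couple mass $\min\{\mu(B),\nu(B)\}$ of the two laws. The remaining mass is at most $\mu(U)+2^{DK}\Delta$, where $\Delta=\Delta(\mu,\nu)$, and it moves a distance at most one. Hence
$$W_1(\mu,\nu)\le6\cdot2^{-qK/4}+2^{DK}\Delta.$$
This bound is trivially true for $K=0$ as well. If $\Delta=0$, let $K\to\infty$. Otherwise take $K=\lfloor\log_2(1/\Delta)/(D+1)\rfloor$, so that $2^{DK}\Delta\le2^{-K}$. Then
$$W_1(\mu,\nu)\le7\cdot2^{-qK/4}\le14\,\Delta^{q/(4(D+1))}.$$
Since $\Delta\le1$ and $q/(4(D+1))\ge\gamma_D$ for a suitable absolute $c$, this proves (i).

*Proof of (ii).* Use the space of Section A.2 with $k_0=1$ and $m_k\equiv m$, where $m$ is the largest power of two not exceeding $2^{D-1}$. Then $m\ge32$, $m>2^{D-2}$, and $m+18\le2^D$. By (4), $\Omega\in\mathcal M_D$.

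Take the finite depth $K:=2+\lceil\log(3/\varepsilon)/\log m\rceil$. We have $\|e_{K-1}\|\le\|\sigma_{K-1}\|+1\le3$. Lemma A.5 and (3) give
$$\sup_{\omega,t}|\sigma(B(\omega,t))|\le3m^{2-K}\le\varepsilon.$$
The positive and negative parts of $\sigma$ each have mass $T=(1+12/m)^{K-1}\ge1$. Let $\mu$ and $\nu$ be their normalizations. Their profiles differ by at most $\varepsilon$.

The masses that $\mu$ and $\nu$ give to the first half of $\Omega$ differ by $1/T$, and the halves are at distance $1/4$. Therefore
$$W_1(\mu,\nu)\ge\frac1{4T}\ge\frac14e^{-24/m}(\varepsilon/3)^{12/(m\log m)}\ge c\,\varepsilon^{\Gamma_D}.$$
∎

### B.3 Proof of Corollary 4.2

By (5), if the data have law $\mu$, then
$$\mathsf P\{D_n(\mu)>t_n-1/n\}\le\alpha.\tag{9}$$
Taking $\mu=\mu_0$ gives the level.

*Proof of (i).* Suppose that $D_n(\mu)\le t_n$ and that the test does not reject. Apply Theorem 4.1(i) to the pairs $(P_n,\mu)$ and $(P_n,\mu_0)$. The triangle inequality gives $W_1(\mu,\mu_0)\le28\,t_n^{\gamma_D}$, contrary to the assumption. By (9), the power is at least $1-\alpha$.

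*Proof of (ii).* Take $\mu$ and $\mu_0$ from Theorem 4.1(ii) with $\varepsilon=1/n$. Then $D_n(\mu_0)\le D_n(\mu)+1/n$, and (9) bounds the power by $\alpha$. ∎

## C Proofs of Lemmas

*Proof of Lemma A.1.* Write $F=F_x$ and $r=r_k=2^{-t}$. Then
$$\log c(x,r)=\phi_x(t)-\phi_x(t-1)+\log\Big(1+\sum_{j\ge1}2^{j/2}A_j\Big),\qquad A_j:=\frac{F(r+2^{-j}r)-F(r)}{F(2r)}.$$
The first difference has mean $\psi_k-\psi_{k-1}$.

If $r<u\le r+2^{-j}r$, then $2r\ge4u/3$ and $u\in(2^{-k},3\cdot2^{-k}]$. For fixed $u$, the set of $t$ with $r<u\le r+2^{-j}r$ has length at most $\log_2(1+2^{-j})\le2^{1-j}$. By Fubini's theorem,
$$\mathsf EA_j\le2^{1-j}\int_{(2^{-k},\,3\cdot2^{-k}]}\frac{dF(u)}{F(4u/3)}\le8\cdot2^{-j}.$$
The last step holds because four intervals of the form $(a,4a/3]$ cover the range, and each contributes at most one. Thus $\mathsf E\sum_j2^{j/2}A_j<20$. Jensen's inequality and $\log21<4$ complete the proof. ∎

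*Proof of Lemma A.2.* Let $x\in E_k\cap U_k$. By maximality, $d(x,z)\le r_l+r_k$ for some $l\le k$ and $z\in Z_l$. If $l<k$, then also $d(x,z)>r_l$, because $x\in U_k$. Thus $E_k\cap U_k$ is covered by the sets
$$A_k(z,l):=\begin{cases}B(z,2r_l)&l=k,\\ B(z,r_l+r_k)\setminus B(z,r_l)&l<k.\end{cases}$$
Each of them lies in $B(z,2r_l)$. Since $r_k/r_l\le2^{1-(k-l)}$, the definition of the cost gives
$$\mu(A_k(z,l))\le2^{(1-(k-l))/2}\,c(z,r_l)\,\mu(B(z,r_l)).$$
Here we used the term $F_z(2r_l)$ when $k-l\le1$, and the term $j=k-l-1$ otherwise. Multiply by $2^{(k-l)/4}H(z,l)$ and sum over $k\ge l$, $z$, and $l$. The result follows from $\sqrt2\sum_{i\ge0}2^{-i/4}<9$. ∎

*Proof of Lemma A.3.* The proof has three steps.

*Step 1: regularization.* There are a nondecreasing sequence $\tilde\beta_k\ge1$ with $\sum1/\tilde\beta_k=\infty$ and an infinite set $\mathcal K$ with the following two properties. The set $\mathcal K$ contains every $k$ with $\tilde\beta_{k+1}>\tilde\beta_k$, and $M_k\le\tilde\beta_k^{\,k}$ for $k\in\mathcal K$.

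Indeed, if $\beta_k\to\infty$, take $\tilde\beta=\beta$ and $\mathcal K=\{k:\beta_{k+1}>\beta_k\}$, on which $\beta_k=M_k^{1/k}$. Otherwise take $\tilde\beta_k\equiv1+\sup_j\beta_j$ and $\mathcal K=\{k:M_k\le\tilde\beta_k^{\,k}\}$.

*Step 2: a divergent series.* Put $u_k:=1/\tilde\beta_k$ and $b_k:=\log\tilde\beta_k+6$. Let the radii $r_k$ be random and independent. Fix $x$ with $\inf_kM_kF_x(2^{-k})>0$, and put
$$L_k:=b_k-\log c(x,r_k),\qquad s_k:=\psi_k(x)-\psi_0(x).$$
By (1), there is $C_x\ge0$ such that $s_k\le k\log(1/u_k)+C_x$ for $k\in\mathcal K$.

Let $K\in\mathcal K$. Put $v_k:=u_k-u_{k+1}$ for $k<K$, and $v_K:=u_K$. These numbers are nonnegative and vanish outside $\mathcal K$. Summation by parts gives
$$\begin{aligned}\sum_{k\le K}u_k(s_k-s_{k-1})=\sum_{k\le K}v_ks_k&\le C_x+\sum_{j\le K}\sum_{k=j}^Kv_k\log(1/u_k)\\&\le C_x+\sum_{j\le K}\int_0^{u_j}\log(1/u)\,du=C_x+\sum_{j\le K}u_j(1+\log\tilde\beta_j).\end{aligned}$$
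By Lemma A.1, $\sum_{k\le K}u_k\mathsf EL_k\ge\sum_{k\le K}u_k-C_x$. Letting $K\to\infty$ in $\mathcal K$, we obtain
$$\sum_ke^{-b_k}\,\mathsf E(L_k)_+=\infty.\tag{10}$$

*Step 3: random thresholds.* Let $\xi_k$ be iid and independent of the radii, with $\mathsf P(\xi_k=i)=2^{-i-1}$ for $i\ge0$. Define
$$I_l:=1_{\{\xi_k\le(k-l)/6\text{ for all }k>l\}},\qquad \theta_l:=I_l\,e^{\xi_l-b_l}.$$
If $\theta_l>0$ and $k>l$, then
$$\theta_k\le e^{(k-l)/6}e^{-b_l}\le2^{(k-l)/4}\theta_l,$$
because $b_k$ is nondecreasing and $e^{1/6}<2^{1/4}$. Thus (a) always holds. Moreover,
$$p:=\mathsf EI_l=\prod_{j\ge1}\mathsf P(\xi_1\le j/6)>0.$$

The series in (b) equals $\sum_kI_kQ_k$, where $Q_k:=e^{\xi_k-b_k}1_{\{\xi_k\le L_k\}}$. The variables $Q_k$ are independent, and they lie in $[0,1]$ because $L_k\le b_k$. Each $Q_k$ is independent of $I_k$. For $L\ge0$,
$$\mathsf E\big(e^{\xi_1}1_{\{\xi_1\le L\}}\big)=\frac12\sum_{0\le i\le L}(e/2)^i\ge L/2.$$
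By (10), $a_K:=\sum_{k\le K}\mathsf EQ_k\to\infty$.

The partial sum $\sum_{k\le K}I_kQ_k$ has mean $pa_K$. Its second moment is at most $\mathsf E(\sum_{k\le K}Q_k)^2\le a_K^2+a_K$. By the Paley–Zygmund inequality, it is at least $pa_K/2$ with probability at least $p^2/8$ once $a_K\ge1$. Hence the series diverges with positive probability.

Divergence is a tail event of the independent pairs $(r_k,\xi_k)$, so it has probability one. This holds for $\mu$-almost every $x$. By Fubini's theorem, some realization of the pairs satisfies (b). ∎

*Proof of Lemma A.4.* We prove the diameter bound, the triangle inequality, and the Lipschitz bounds on finite subsets of $Y_{k-1}$, for all $k$ at once. We use induction on the number of initial coordinates needed to separate the points of the subset. The induction hypothesis is applied only to points with the same first coordinate.

Write $R=R_k$, $\delta=\delta_k$, and $\rho=\rho_k$. Call a point of $Y_{k-1}$ ordinary or special according to its first coordinate. All distances are at most $2R=R_{k-1}$. Consider a triangle.

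- *Three ordinary points.* If they share their first coordinate, use the induction hypothesis. If their first coordinates all differ, the inequality is immediate. If exactly two share it, use $|\delta(y)-\delta(y')|\le d_k(y,y')\le R\le\delta(y)+\delta(y')$.
- *Three special points.* Distances are in $[R/2,R]$ between different vertices and depend only on those vertices. Within one vertex they form a metric bounded by $R/2$.
- *Two ordinary points, with tails $y,y'$, and a special point with vertex $v$.* The distance between the ordinary points is at most $\delta(y)+\delta(y')\le h_v(y)+h_v(y')$. It is also at least $|h_v(y)-h_v(y')|$. For equal first coordinates this is the induction hypothesis. Otherwise the distance is at least $R$, while $h_v$ has oscillation at most $R/2$.
- *Two special points, with vertices $v,v'$, and an ordinary point.* The distance between the special points is at most $R\le h_v+h_{v'}$. The difference $|h_v-h_{v'}|$ is zero for equal types and at most $R/2$ for types 1 and 2. It is at most $R$ when exactly one type is 3, and in that case the distance equals $R$ by (V3).

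Next, we check the Lipschitz bounds for $\delta_{k-1}$ and $\rho_{k-1}$. On ordinary points, both functions equal $\delta(y)+R$, and the third case above applies. On special points, $\delta_{k-1}$ is constant, while $\rho_{k-1}$ changes, by $R$, only between type 3 and the other types. Between an ordinary point and a special point, each function changes by $\delta(y)$ or by $R-\delta(y)$. Both are at most $h_v(y)$.

Finally, the recursion shows that points agreeing up to coordinate $j$ are at distance at most $R_j$. Points that first differ at coordinate $j$ are at distance at least $R_j/2$. Hence $d_k$ separates points and induces the product topology. ∎

*Proof of Lemma A.5.* Write $R=R_k$ and $m=m_k$. By (V2), each set $\{x\in Y_k:j(x)=j\}$ with $j<\infty$ has $\sigma_k$-measure zero. The function $\rho_k$ differs from $\delta_k$ only where the first coordinate has type 3. That set has measure $1/m_{k+1}$, since $k<K$, and on it $\delta_k=R/2$ and $\rho_k=R$. Therefore the images of $\sigma_k$ under $\delta_k$ and $\rho_k$ are, respectively,
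$$[R]\qquad\text{and}\qquad[R]+\frac{[R]-[R/2]}{m_{k+1}}.\tag{11}$$

We compute the image of $m\,\sigma_{k-1}$ under the distance from $(v,y)$. For the moment, replace the image of $\sigma_k$ under $d_k(y,\cdot)$ by $[\rho_k(y)]$. This affects only the block $\{v\}\times Y_k$. If $v$ is special, truncation at $R/2$ turns this point mass into $[R/2]$. There are four cases.

- *$v$ is ordinary.* Its own block contributes $[\rho_k(y)]$, which is cancelled by the vertices of type 1. Type 2 contributes zero. By (11), the other ordinary blocks contribute $(m-1)[\delta_k(y)+R]$. Type 3 contributes $[\delta_k(y)+R]$. The total is $m[\delta_k(y)+R]$.
- *$v$ has type 1.* By (11), the ordinary blocks contribute $m[R]+\kappa_k([R]-[R/2])$. By (V2) and (V3), the special blocks contribute $\kappa_k([R/2]-[R])$. The total is $m[R]$.
- *$v$ has type 2.* The ordinary blocks contribute $m[R]$, and the special blocks contribute zero.
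- *$v$ has type 3.* The ordinary blocks contribute $m[2R]$, and the special blocks contribute zero.

In every case the total is $m[\rho_{k-1}(v,y)]$. Undoing the replacement, $e_{k-1}(v,y)$ equals $w(v)/m$ times the image of $e_k(y)$ under either the identity or truncation at $R/2$. Taking images does not increase total variation, and $|w(v)|\le1$. This proves the lemma. ∎
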